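\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\nA}[1]{\|#1\|_A}
\newcommand{\nB}[1]{\|#1\|_B}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\begin{document}
\title[Deep pockets without the isoperimetric problem]{Deep pockets in
the Heisenberg group without the isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65}
\begin{abstract}
We give a short, self-contained proof of Warshall's theorem that
dead-end depth in the discrete Heisenberg group is unbounded for each
finite generating set. It needs no information about the shape of
geodesics. We also give a short proof of his companion result that
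retreat depth in this group is bounded.
\end{abstract}
\maketitle

\section{Introduction}
Given a group $G$ with a finite generating set $A$, write $\nA{g}$ for
the word length of $g\in G$. The \emph{depth} of $g$ is the least value
of $\nA{h}$ among those $h\in G$ for which $\nA{gh}>\nA{g}$. When $G$
is infinite, every element has finite depth, and $G$ is said to have
\emph{deep pockets} with respect to $A$ if these depths are unbounded.

Infinite hyperbolic groups never have deep pockets, by work of
Bogopol'ski\u{\i} \cite{Bo}. Cleary and Taback \cite{CT} found that the
lamplighter group has them for its usual generators, and Riley and
Warshall \cite{RW} showed that a change of generators can destroy the
property. Warshall \cite{W2} then proved that this cannot happen in the
discrete Heisenberg group
\[
H=\langle\,x,y\mid[x,[x,y]],[y,[x,y]]\,\rangle.
\]
Our main purpose is to give a simpler proof of his theorem.

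\begin{prop}[Warshall]\label{deep}
The group $H$ has deep pockets with respect to each of its finite
generating sets.
\end{prop}

Warshall's proof constructs nearly geodesic words for powers of
$z=[x,y]$ from a polygon that solves an isoperimetric problem, and then
modifies these words in several stages. Bagnoud and Bodart \cite{BB}
gave a second proof. They work with a Carnot--Carath\'eodory metric on
the real Heisenberg group, whose description rests on Busemann's
solution \cite{Bu} of the isoperimetric problem in a normed plane. They
return to $H$ using the fact, due to Krat \cite{K}, that this metric
differs boundedly from the word metric. Bader and Finkelshtein
\cite{BF} obtain related length estimates from a discrete isoperimetric
theorem.

We use none of these results. A word of length $m$ for $z^n$ traces a
planar loop of area roughly $n$. Because \emph{every} such loop is
wide, inserting about $r$ letters with a prescribed displacement of
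norm $r$ can raise the exponent of $z$ by about $2nr/m$. Because the
largest attainable exponent grows only quadratically, there are lengths
$m$ at which giving up $r$ letters lowers that exponent by little more
than $2nr/m$. The insertion therefore pays for itself, up to a bounded
number of letters.

We keep from \cite{W1,W2} the plan of finding central elements near
which length rises very little, and the passage from these to true dead
ends. The two elementary lemmas of Section~\ref{prel}, which we
reprove, are also used there. What is different here is the comparison
just described. It does not yield the further information, proved in
\cite{BB}, that every large power $z^n$ is a dead end up to a bounded
error, out to a radius of order $n^{1/4}$.

\begin{defin}
The \emph{retreat depth} of $g\in G$ is the least $d\ge0$ such that $g$
lies in an unbounded component of the subgraph of the Cayley graph
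spanned by the elements of length at least $\nA{g}-d$.
\end{defin}

The other result of \cite{W2} also has a short proof.

\begin{prop}[Warshall]\label{retreat}
For each finite generating set of $H$, the retreat depths of the
elements of $H$ are bounded.
\end{prop}

Section~\ref{prel} sets up coordinates and records the two lemmas.
Propositions~\ref{deep} and~\ref{retreat} are then proved,
independently of each other, in Sections~\ref{sdeep}
and~\ref{sretreat}.

\section{Preliminaries}\label{prel}
Fix a finite generating set $A$ of $H$. Adding inverses does not change
lengths, so we assume $A=A\inv$. Words are words in $A$, the length of
a word $w$ is $l(w)$, and in formulas a word stands for the element it
represents.

We use the usual model of $H$ inside $\R^2\times\R$, with product
\[
(v,t)(v',t')=\bigl(v+v',\;t+t'+\tfrac12\det(v,v')\bigr)
\]
and generators $x=((1,0),0)$ and $y=((0,1),0)$. Write
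$g=(\phi(g),t(g))$. Then $\phi\colon H\to\Z^2$ is the abelianization,
its kernel is generated by the central element
$z=xyx\inv y\inv=(0,1)$, and
\begin{equation}\label{comm}
gh=hg\,z^{\det(\phi(g),\phi(h))}.
\end{equation}
If $a_1\dots a_N$ is a word, $p_0=0$ and $p_i=\phi(a_1\dots a_i)$, then
\begin{equation}\label{area}
t(a_1\dots a_N)=\sum_{i=1}^Nt(a_i)+\frac12\sum_{i=1}^N\det(p_{i-1},p_i).
\end{equation}

Choose an integer $c$ bounding $\abs{t(a)}$ and
$\abs{\det(\phi(a),\phi(b))}$ for all $a,b\in A$. For integers $m\ge0$
define the nondecreasing function
\[
T(m)=\max\{\,k\in\Z\mid\nA{z^k}\le m\,\}.
\]
It satisfies
\begin{equation}\label{growth}
T(m)\le cm^2\qquad\text{and}\qquad T(m)/m\to\infty.
\end{equation}
The first statement follows from \eqref{area}, in which
$\abs{\det(p_{i-1},p_i)}\le c(i-1)$. The second holds because
$z^{j^2}=[x^j,y^j]$ has length at most $2j(\nA{x}+\nA{y})$.

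\begin{lem}\label{swap}
Suppose that words $w$ and $w'$ are rearrangements of each other and
represent $gz^i$ and $gz^j$. Then $\nA{gz^k}\le l(w)+c\nA{z}$ for every
integer $k$ between $i$ and $j$.
\end{lem}

\begin{proof}
Pass from $w$ to $w'$ by swapping adjacent letters. By \eqref{comm},
each swap changes the exponent of $z$ by at most $c$, so at some stage
the exponent is within $c$ of $k$.
\end{proof}

Let $\nB{\cdot}$ be the norm on $\R^2$ whose unit ball $B$ is the
convex hull of $\phi(A)$.

\begin{lem}\label{norm}
There is an integer $C$ such that every $v\in\Z^2$ equals $\phi(u)$ for
some word $u$ with $l(u)\le\nB{v}+C$.
\end{lem}

\begin{proof}
Write $v=\sum_{a\in A}\theta_a\phi(a)$ with $\theta_a\ge0$ and
$\sum\theta_a=\nB{v}$. The image of $\prod a^{\lfloor\theta_a\rfloor}$
differs from $v$ by a lattice vector of norm at most $\#A$. There are
only finitely many such vectors, so a word of bounded length makes up
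the difference.
\end{proof}

\section{Proof of Proposition~\ref{deep}}\label{sdeep}
It is enough to find ``almost dead ends'', to use the term of
\cite{BB}.

\begin{prop}\label{almost}
There is an integer $M\ge0$, depending only on $A$, such that for every
finite set $F\subset H$ some $n$ satisfies
\[
\nA{z^nh}\le\nA{z^n}+M\qquad\text{for all }h\in F.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{deep} assuming
Proposition~\ref{almost}]
Suppose that all depths are at most $D$. Let $F$ be the ball of radius
$(M+1)D$ about the identity, and take the corresponding $n$. From any
element we can reach a longer one by moving a distance at most $D$.
Doing so $M+1$ times, starting from $z^n$, gives $h\in F$ with
$\nA{z^nh}\ge\nA{z^n}+M+1$, a contradiction.
\end{proof}

Proposition~\ref{almost} rests on the following estimate of what an
insertion can gain. Its proof comes at the end of the section.

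\begin{prop}\label{insert}
Suppose $m\ge1$ and $\nA{z^n}\le m$, and let $u$ be a word with
$v=\phi(u)\ne0$. Then
\[
\nA{uz^k}\le m+l(u)+c\nA{z}
\]
for every integer $k$ with $\abs{k-n}\le(2n/m-2c)\nB{v}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{almost} assuming
Proposition~\ref{insert}]
Replacing each $h\in F\cap\ker\phi$ by $hx$ costs only an extra
$\nA{x}$ in $M$, so we may assume that $\phi(h)\ne0$ for all $h\in F$.
For each $h\in F$ put $r_h=\nB{\phi(h)}$, and let $s_h\ge0$ be the
integer with $s_h<r_h\le s_h+1$. By Lemma~\ref{norm} we can write
\[
h=u_hz^{j_h},\qquad\text{where }l(u_h)\le s_h+1+C.
\]
Since $F$ is finite, we can fix $\alpha>2$ with $\alpha s_h<2r_h$ for
all $h\in F$.

The sequence $T(m)/m^\alpha$ is positive for $m\ge\nA{z}$ and tends to
$0$ by \eqref{growth}. It therefore reaches a new minimum infinitely
often: there are arbitrarily large $L$ such that
\begin{equation}\label{record}
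T(L)/L^\alpha\le T(m)/m^\alpha\qquad\text{whenever }\nA{z}\le m\le L.
\end{equation}
We claim that $n=T(L)+1$ works if $L$ is a large enough such number.
Note that $\nA{z^n}\ge L+1$, by the definition of $T$.

Fix $h\in F$ and set $m=L-s_h$. Below, $O(1)$ denotes a quantity that
stays bounded as $L\to\infty$, with $F$ and $\alpha$ fixed. By
\eqref{record} and the bound $T(m)\le cm^2$,
\[
0\le T(L)-T(m)\le T(m)\left[\left(1+\frac{s_h}{m}\right)^\alpha-1\right]
=\alpha s_h\frac{T(m)}{m}+O(1).
\]
Since $\alpha s_h<2r_h$ and $T(m)/m\to\infty$, for large $L$ we get
\[
\abs{n+j_h-T(m)}\le\alpha s_h\frac{T(m)}{m}+O(1)
\le\left(\frac{2T(m)}{m}-2c\right)r_h.
\]
As $F$ is finite, one $L$ serves for all $h\in F$. Now apply
Proposition~\ref{insert} to $z^{T(m)}$ and $u_h$, with $k=n+j_h$. It
gives
\begin{align*}
\nA{z^nh}=\nA{u_hz^{n+j_h}}&\le(L-s_h)+(s_h+1+C)+c\nA{z}\\
&\le\nA{z^n}+C+c\nA{z}.
\end{align*}
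Thus $M=C+c\nA{z}+\nA{x}$ works for every $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{insert}]
Let $w=a_1\dots a_N$ represent $z^n$, with $N\le m$, and define the
points $p_i$ as in \eqref{area}, so that $p_0=p_N=0$. Put
$\lambda_i=\det(p_i,v)$. Let the smallest interval containing all the
$\lambda_i$ have length $W$ and midpoint $\mu$. We first bound the
width $W$ from below.

A supporting line of $B$ at $v/\nB{v}$ gives a linear function $f$ on
$\R^2$ with $f(v)=\nB{v}$ and $\abs{f}\le1$ on $B$. Put $f_i=f(p_i)$,
so that $\abs{f_i-f_{i-1}}\le1$. For all $p,q\in\R^2$,
\[
\nB{v}\det(p,q)=\det(p,v)f(q)-\det(q,v)f(p),
\]
because both sides are alternating bilinear forms on $\R^2$ and they
agree when $q=v$. Combining this with \eqref{area},
\begin{align*}
(n-cm)\nB{v}&\le\frac12\sum_{i=1}^N(\lambda_{i-1}f_i-\lambda_if_{i-1})\\
&=\sum_{i=1}^N\left(\frac{\lambda_{i-1}+\lambda_i}{2}-\mu\right)
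(f_i-f_{i-1})\le\frac{Wm}{2}.
\end{align*}
The equality holds because the two expressions differ by sums that
telescope and $p_0=p_N$. Hence $W\ge(2n/m-2c)\nB{v}$, and so
$n-W\le k\le n+W$.

Cutting $w$ where $\lambda_i$ is least and where it is greatest, write
$w=w_1w_2w_3$ with $\det(\phi(w_2),v)=\pm W$. Then
$\det(\phi(w_3w_1),v)=\mp W$. Every cyclic permutation of $w$
represents the central element $z^n$, so \eqref{comm} gives
\[
w_2\,u\,w_3w_1=uz^{n\pm W}\qquad\text{and}\qquad
w_3w_1\,u\,w_2=uz^{n\mp W}.
\]
These two words are rearrangements of each other, of length at most
$m+l(u)$. Lemma~\ref{swap} now gives the stated bound.
\end{proof}

Proposition~\ref{deep} is now proved.

\section{Proof of Proposition~\ref{retreat}}\label{sretreat}
As in \cite{W2}, we escape to infinity along a coset of the center.
The following statement shows that one of the two directions is always
available.

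\begin{prop}\label{fiber}
There is an integer $K$ such that
\[
\nA{g}\le\max(\nA{gz^i},\nA{gz^j})+K
\]
for all $g\in H$ and all integers $i\le0\le j$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{retreat} assuming
Proposition~\ref{fiber}]
The sequences $g,gz,gz^2,\dots$ and $g,gz\inv,gz^{-2},\dots$ cannot
both contain an element of length less than $\nA{g}-K$. Choose one that
does not, and join its consecutive terms by paths of length $\nA{z}$.
The result is an unbounded path from $g$ whose vertices all have length
at least $\nA{g}-K-\nA{z}$. So the retreat depth of $g$ is at most
$K+\nA{z}$.
\end{proof}

To prove Proposition~\ref{fiber} we use Dickson's lemma \cite{D}: every
set $S\subset\Z_{\ge0}^q$ has a finite subset $S_0$ such that each
member of $S$ is coordinatewise at least some member of $S_0$. The
rewriting argument below is the familiar one behind Gr\"obner bases of
toric ideals. Neumann and Shapiro \cite{NS} use the same finiteness
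principle to shorten words in abelian groups.

\begin{proof}[Proof of Proposition~\ref{fiber}]
The \emph{content} of a word is the vector in $\Z_{\ge0}^A$ that counts
the occurrences of each letter. It determines the image of the word
under $\phi$. Order contents by the sum of their entries, breaking ties
lexicographically. This is a well-ordering, and it is preserved by
adding a fixed vector. Call a word \emph{reducible} if some word of
smaller content has the same image. Two irreducible words with the same
image have the same content.

By Dickson's lemma there is a finite set $U$ of reducible words such
that every reducible word can be rearranged to begin with a member of
$U$. For each $u\in U$ choose a word $u'$ of smaller content with
$\phi(u')=\phi(u)$. Consider two kinds of move: swapping adjacent
letters, and replacing a prefix $u\in U$ by $u'$. No move increases
length. Since $U$ is finite, there is an integer $c'$ such that each
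move multiplies the element represented by some $z^k$ with
$\abs{k}\le c'$.

Swaps preserve content and replacements lower it, so every word can be
carried by moves to an irreducible one. Do this to geodesic words for
$gz^i$ and $gz^j$. The two resulting words have the same content, so
they are connected by swaps. We obtain a chain of words leading from
$gz^i$ to $gz^j$, all of length at most
$\max(\nA{gz^i},\nA{gz^j})$, along which the exponent of $z$ changes by
at most $c'$ at each step. Since $i\le0\le j$, one of these words
represents $gz^k$ with $\abs{k}\le c'$. Take $K=c'\nA{z}$.
\end{proof}

\begin{rk}
This section uses only that $z$ is central of infinite order and that
the quotient by $\langle z\rangle$ is abelian. Retreat depth is
therefore bounded in the higher discrete Heisenberg groups as well, for
every finite generating set.
\end{rk}

\end{document}
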